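\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof for the Erd\H{o}s--Moser sum-free set problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sanders' theorem that, for some absolute $c>0$, every finite set $A$ of integers has a subset of size at least $\log_3^{1+c}|A|$ in which no two distinct elements have their sum in $A$. The proof uses no Fourier analysis, and for large $A$ it allows any $c<\frac19$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an old question in additive combinatorics, and the little background it needs can be found in the book of Tao and Vu \cite{TV}. We work with finite sets of integers. We write $A+B$ for the \textbf{sumset}, $mA$ for the sum of $m$ copies of $A$, and $m\cdot A$ for the \textbf{dilate} $\{ma:a\in A\}$. All implied constants are absolute, and $\N=\{1,2,\dots\}$.

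Say that $S$ \textbf{avoids} $Y$ if $x+x'\notin Y$ for all distinct $x,x'\in S$. Erd\H{o}s and Moser \cite[p.~187]{Erd} asked how small
\[
M(A):=\max\{|S|:S\subset A\text{ and }S\text{ avoids }A\}
\]
can be in terms of $|A|$. The best examples are due to Ruzsa \cite{Ruz}, who found sets of every size with $M(A)\leq\exp(O(\sqrt{\log|A|}))$.

As for lower bounds, greedy arguments of Choi \cite{Cho} and Ruzsa \cite{Ruz} give $M(A)=\Omega(\log|A|)$. Sudakov, Szemer\'edi and Vu \cite{SSV} showed that $M(A)/\log|A|$ tends to infinity. After improvements by Dousse \cite{Dou} and Shao \cite{Sha}, Sanders \cite{San} gained a power of the logarithm.

\begin{theorem}[Sanders]\label{thm.san}
There is an absolute $c>0$ such that $M(A)\geq\log_3^{1+c}|A|$ for all finite non-empty $A\subset\Z$.
\end{theorem}

Beker \cite{Bek} found a second proof, which for large $A$ allows any $c<\frac1{68}$, and a recent preprint of Zhi \cite{Zhi} refines that argument to reach $c<\frac1{36}$. Our purpose is to give a much simpler proof. It also happens to give a better exponent.

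\begin{theorem}\label{thm.main}
For all sufficiently large finite $A\subset\Z$ we have
\[
M(A)=\Omega\left(\frac{(\log|A|)^{10/9}}{(\log\log|A|)^6}\right).
\]
\end{theorem}

Theorem \ref{thm.san} is a consequence.\footnote{Only finitely many sizes are left, and $|A|\leq3$ is trivial. Since $M(A)$ is an integer and we may decrease $c$, it is enough to check that $M(A)>\log_3|A|$ when $|A|\geq4$. Negating if necessary, $A$ has $p\geq2$ positive elements where $2p+1\geq|A|$. Join two of these if their sum is in $A$, so that the $i$th largest has degree less than $i$. The Caro--Wei inequality (see \cite{AS}) says that every graph has an independent set of size at least $\sum_v(1+\deg v)^{-1}$. Hence $M(A)\geq\sum_{i=1}^p\frac1i>\sum_{i=1}^p\log_3\frac{2i+1}{2i-1}=\log_3(2p+1)$. The strict inequality holds because $x\mapsto\log_3\frac{2+x}{2-x}$ is strictly convex on $[0,1]$ and fixes $0$ and $1$.} The proof of Theorem \ref{thm.main} quotes three textbook results, each stated where it is used: the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequality, and Hoeffding's inequality. The first two are also used in \cite{San}. We need no Freiman-type theorem, no Bohr sets, and no density or energy increment.

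In \S\ref{sec.over} we compare our strategy with the earlier ones and state the key proposition. We deduce Theorem \ref{thm.main} from it in \S\ref{sec.main}, and prove it in \S\ref{sec.key} subject to two lemmas which occupy \S\S\ref{sec.struct}--\ref{sec.ap}.

\section{Overview of the strategy}\label{sec.over}

Following \cite{San}, for an integer $k\geq2$ we call $B$ \textbf{$(k,Y)$-summing} if every subset of $B$ that avoids $Y$ has fewer than $k$ elements. This property passes to subsets of $B$, and is unaffected if $Y$ is replaced by its intersection with a set containing $B+B$.

The earlier proofs start from a reduction in \cite{SSV}: if $M(A)$ is small then there is a large set $X$ which becomes $(k,X)$-summing once a few elements are deleted. The papers \cite{SSV,Dou,Sha,Bek,Zhi} go on to find, in a dense set, $k$ points together with all their midpoints. To do this with the bounds needed for Theorem \ref{thm.san}, Beker combines the Kelley--Meka method \cite{KM} with the graph counting lemma of \cite{FHHK}, working relative to Bohr sets.

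Our argument is closer to that of Sanders. He follows a structured set under repeated doubling, and shows that its intersection with $X$ stays large, with a lower bound that does not deteriorate from step to step \cite[\S3]{San}. We borrow that aim, in the following form.

\begin{proposition}\label{prop.key}
There is an absolute $C>0$ with the following property. Suppose that $k\geq2$ and $s\geq1$ are integers; that $X_0,\dots,X_{s+1}\subset\Z$ have $|X_1|\leq|X_0|=n$, where $\log n\geq Ck^2s^5\log^7k$; and that for each $0\leq j\leq s$ there is a $(k,X_{j+1})$-summing set $A_j\subset X_j$ with $|X_j\setminus A_j|\leq k^{-Cs}n$. Then $|X_{s+1}|\geq k^{-C}n$.
\end{proposition}

Here is an informal account of the proof. A trivial count shows that if $A_0$ has many points on a progression starting at $x$ then $A_s$ has points on a progression starting at $2^sx$. This count loses a factor of about $k$ at each step. Most of \cite{San} is devoted to preventing such losses by making all the sets locally Fourier uniform. We accept them instead. The sampling argument of Croot and Sisask \cite{CS} gives a set of size $O(k|X_{s+1}|)$ which contains a long progression through each relevant point of $A_s$, with so few exceptions that even a loss of $k^{O(s)}$ does no harm. This set must then contain $2^sx$ for many $x\in A_0$, and so $X_{s+1}$ is large.

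The price is that only a proportion $k^{-Cs}$ of points may be deleted. In the application this forces $s<k$, and then $s$ sets of size $k^{-C}n$ can easily fit inside $X$. To finish we take the $X_j$ to be consecutive dyadic blocks of $X$, and observe that a greedy algorithm does unusually well on many blocks of similar size. As far as we know, this observation and the way of doing without uniformity are new. The sources of the other ingredients are recorded as they appear.

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

We use the order on the integers in two lemmas. The first is a form of the classical greedy argument of \cite{Cho,Ruz}.

\begin{lemma}\label{lem.greedy}
Suppose that $B\subset X\subset\N$, and $r\in\N$ is such that $|X\cap[y,2y)|\leq r$ for all $y\in B$. Then some subset of $B$ of size at least $|B|/r$ avoids $X$.
\end{lemma}

\begin{proof}
Select the largest remaining $y\in B$. Discard it, along with every remaining $x<y$ for which $x+y\in X$, and repeat. These sums and $y$ itself are distinct elements of $X\cap[y,2y)$, so each round discards at most $r$ elements. The selected elements avoid $X$.
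\end{proof}

The second is the reduction of \cite[\S2]{SSV}, with its iteration replaced by an extremal choice.

\begin{lemma}\label{lem.top}
Suppose that $A\subset\N$ is non-empty; $g>0$; and $M(A)\leq\frac12g\log|A|$. Then there is $X\subset A$ with $|X|\geq|A|^{1/2}$ and $M(X)\leq M(A)$ such that the following holds. For each $0\leq t\leq\log|X|$ there is a set $E_t$ of size at most $2M(A)e^{-t}|X|$ such that every subset of $X\setminus E_t$ that avoids $X$ has size at most $gt$.
\end{lemma}

\begin{proof}
Let $Z_m$ consist of the $m$ largest elements of $A$. A sum of positive integers exceeds its summands, so a subset of $Z_m$ that avoids $Z_m$ also avoids $A$. In particular $M(Z_m)\leq M(A)$. Choose $1\leq m\leq|A|$ to minimise $M(Z_m)-g\log m$, and put $X:=Z_m$. Then $-g\log m\leq M(A)-g\log|A|\leq-\frac12g\log|A|$, so $m\geq|A|^{1/2}$.

Given $t$, put $l:=\lceil e^{-t}m\rceil\leq2e^{-t}m$, and let $S\subset Z_l$ avoid $A$ and have size $M(Z_l)$. Define
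\[
E_t:=S\cup\{x\in X:x+y\in X\text{ for some }y\in S\}.
\]
Each $y\in S$ is exceeded by at most $l-1$ elements of $X$, so $|E_t|\leq l|S|\leq lM(A)$. If $S'\subset X\setminus E_t$ avoids $X$ then so does the disjoint union $S\cup S'$. By the choice of $m$ we conclude that
\[
|S'|\leq M(Z_m)-M(Z_l)\leq g\log(m/l)\leq gt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $M(A)=M(-A)$ and $M(A)\geq M(A\cap\N)$, we may assume that $A\subset\N$. Let $N:=|A|$ be large, and put
\[
\lambda:=\log\log N,\qquad s:=\lfloor\lambda^{-1}(\log N)^{1/9}\rfloor,\qquad k:=s^2,\qquad g:=s\lambda^{-5},
\]
so that $\log k\leq\lambda$. It is enough to show that $M(A)>\frac12g\log N$. Suppose not, so that in particular $2M(A)\leq e^{2\lambda}$, and take $X$ and the sets $E_t$ from Lemma \ref{lem.top}.

Choose a real $y_0>0$ to maximise $n:=|X\cap[y_0,2y_0)|$, and for $j\geq0$ put
\[
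X_j:=X\cap[2^jy_0,2^{j+1}y_0).
\]
Lemma \ref{lem.greedy} with $B=X$ gives $|X|\leq M(X)n\leq M(A)n$. Consequently
\begin{equation}\label{eq.E}
\log n\geq\tfrac13\log N\qquad\text{and}\qquad|E_t|\leq e^{4\lambda-t}n\quad\text{for }0\leq t\leq\tfrac12\log N.
\end{equation}

We first take $t=s\lambda^2$, and put $A_j:=X_j\setminus E_t$. Since $gt<k$ and $X\cap(X_j+X_j)\subset X_{j+1}$, the set $A_j$ is $(k,X_{j+1})$-summing. For large $N$, (\ref{eq.E}) gives
\[
|X_j\setminus A_j|\leq k^{-Cs}n\qquad\text{and}\qquad Ck^2s^5\log^7k\leq C\lambda^{-2}\log N\leq\log n.
\]
We may therefore apply Proposition \ref{prop.key} with each of $1,\dots,s$ in place of $s$, to get
\[
k^{-C}n\leq|X_j|\leq n\qquad\text{for all }2\leq j\leq s+1.
\]

In this range the integers $b_j:=\lfloor\log_2|X_j|\rfloor$ take $O(\lambda)$ values, so any strictly increasing run of them has length $O(\lambda)$. Hence $b_{j+1}\leq b_j$ for $\Omega(s/\lambda)$ indices $2\leq j\leq s$. By the pigeonhole principle there is an integer $b$ and a set $J\subset\{2,\dots,s\}$ with
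\[
|J|=\Omega(s\lambda^{-2})\qquad\text{and}\qquad b_{j+1}\leq b_j=b\quad\text{for all }j\in J.
\]

We now take $t=\lambda^2$, and put $B:=\bigcup_{j\in J}(X_j\setminus E_t)$. By (\ref{eq.E}) we have $|E_t|\leq\frac12k^{-C}n$, so $|B|\geq2^{b-1}|J|$. If $j\in J$ and $y\in X_j$ then $X\cap[y,2y)$ lies in $X_j\cup X_{j+1}$, which has fewer than $2^{b+2}$ elements. By Lemma \ref{lem.greedy} some subset of $B$ of size at least $|J|/8$ avoids $X$. But then $|J|\leq8gt=8s\lambda^{-3}$, which is a contradiction for large $N$.
\end{proof}

\section{Proof of Proposition \ref{prop.key}}\label{sec.key}

From now on the summing hypothesis is used only through the following observation.

\begin{lemma}\label{lem.dom}
Suppose that $B$ is $(k,Y)$-summing and $q\in\N$. Then there is $W\subset B$ with $|W|\leq kq$ such that $|(z+W)\cap Y|\geq q$ for all $z\in B\setminus W$. In particular $|B|\leq k(|Y|+1)$.
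\end{lemma}

\begin{proof}
For $i=1,\dots,q$ let $S_i$ be a maximal subset of $B\setminus(S_1\cup\dots\cup S_{i-1})$ that avoids $Y$, and put $W:=S_1\cup\dots\cup S_q$. Each $S_i$ has fewer than $k$ elements. If $z\in B\setminus W$ then, by maximality, each $S_i$ contains some $w$ with $z+w\in Y$. For the last assertion take $q=|Y|+1$, which forces $W=B$.
\end{proof}

We need two more lemmas. The first, proved in \S\ref{sec.struct}, provides a set in which to look for a common difference.

\begin{lemma}\label{lem.struct}
Suppose that $B$ is $(k,Y)$-summing; $|Y|\leq2|B|$; and $|B|\geq4k$. Then there is $H\subset B$ with $|H|\geq k^{-O(1)}|B|$ such that for every $D\in\N$ the set
\[
R_D:=(H-H)+2\cdot(H-H)+\dots+2^{D-1}\cdot(H-H)
\]
has $|6R_D|\leq k^{O(D)}|H|$.
\end{lemma}

The second, proved in \S\ref{sec.ap}, thickens a summing set along a progression. What matters is that the size of $V$ does not depend on $Q$, so the exceptional set can be made very small.

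\begin{lemma}\label{lem.thick}
Suppose that $B$ is $(k,Y)$-summing; $U$ is non-empty; and $q,D\in\N$ and $Q\geq2^D$ are such that
\[
|B+B-B|\leq Qq\qquad\text{and}\qquad|B+2^i\cdot U|\leq Qq\quad\text{for all }0\leq i<D.
\]
Then there are sets $V\subset\Z$ and $U'\subset U$ with
\[
|V|\leq2k|Y|\qquad\text{and}\qquad|U'|\geq\exp(-O(k^2D^3\log^2Q))|U|
\]
such that, for each $u\in U'-U'$, all but at most $2kq$ elements $z\in B$ satisfy
\[
\{z-lu:0\leq l<2^D\}\subset V.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.key}]
We take $C$ large in terms of the implied constants below, none of which depends on it. Then $|A_0|\geq n/2\geq4k$, so Lemma \ref{lem.struct} applies with $B=A_0$ and $Y=X_1$. It gives $H\subset A_0$ with $|H|\geq k^{-a}n$ for some absolute $a\in\N$. Put
\[
L:=(4k)^{s+4}k^{2a},\qquad q:=\lceil n/L\rceil,\qquad D:=s+\lceil\log_2L\rceil=O(s\log k).
\]
Since $C$ is large we have $L\leq\min\{n,k^{Cs}\}$. Hence $q\leq2n/L$, and $|X_j\setminus A_j|\leq q$ for all $0\leq j\leq s$.

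\medskip\noindent\emph{Step I: choosing a common difference.} Write $R:=R_D$, which is symmetric and contains $0$, and put
\[
B:=A_s\cap(2^s\cdot H+R).
\]
For $0\leq i<D$ the set $2^i\cdot H$ lies in a translate of $R$, and so $H$ and $B$ each lie in a translate of $2R$. It follows that each of
\[
H+H-H,\qquad B+B-B,\qquad H+2^i\cdot H,\qquad B+2^i\cdot H
\]
lies in a translate of $6R$. As $|H|\leq n\leq2^Dq$, we have $|6R|\leq Qq$ for some $2^D\leq Q\leq k^{O(D)}$.

Apply Lemma \ref{lem.thick} to the $(k,X_1)$-summing set $H$, with $U=H$, to get $V$ and $U'$. Apply it again to the $(k,X_{s+1})$-summing set $B$, with $U=U'$, to get $V'$ and $U''\subset U'$. Then
\[
|V|\leq2kn,\qquad|V'|\leq2k|X_{s+1}|,\qquad|U''|\geq\exp(-O(k^2s^5\log^7k))n>1.
\]
Fix a non-zero $u\in U''-U''$, and for $0\leq j\leq s$ put
\[
P_j:=\{lu:0\leq l<2^jL\}.
\]
Since $2^sL\leq2^D$, all but at most $2kq$ elements $x\in H$ have $x-P_0\subset V$, and all but at most $2kq$ elements $z\in B$ have $z-P_s\subset V'$. Since $0,u\in H-H$, binary expansion also shows that $P_s\subset R$. Put
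\[
H':=\{x\in H:x-P_0\subset V\text{ and }2^sx\notin V'\},
\]
so that
\begin{equation}\label{eq.H}
|H|\leq|H'|+2kq+2k|X_{s+1}|.
\end{equation}
Our task is to show that $H'$ is small.

\medskip\noindent\emph{Step II: counting on progressions.} For $0\leq j\leq s$ and $Z\subset\Z$ define
\[
\mu_j(Z):=\frac1{|P_j|}\sum_{x\in H'}|Z\cap(2^jx+P_j)|.
\]
An integer lies in $2^jx+P_j$ for at most $|P_j|$ values of $x$, so $\mu_j(Z)\leq|Z|$.

Suppose that $x\in H'$ and $z\in A_s\cap(2^sx+P_s)$. Then $z\in B$, while $z-P_s$ contains $2^sx$ and so is not a subset of $V'$. There are at most $2kq$ such $z$ in all, whence $\mu_s(A_s)\leq2kq$.

For $0\leq j<s$ we have $P_j+P_j\subset P_{j+1}$, so sums of pairs from $2^jx+P_j$ lie in $2^{j+1}x+P_{j+1}$. The last part of Lemma \ref{lem.dom} therefore gives
\[
|A_j\cap(2^jx+P_j)|\leq k|X_{j+1}\cap(2^{j+1}x+P_{j+1})|+k.
\]
Sum this over $x\in H'$ and divide by $|P_j|=\frac12|P_{j+1}|\geq L$ to get
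\[
\mu_j(A_j)\leq2k\mu_{j+1}(X_{j+1})+kn/L\leq2k\mu_{j+1}(A_{j+1})+3kq.
\]
By downward induction $\mu_j(A_j)\leq(4k)^{s-j+1}q$, and in particular $\mu_0(A_0)\leq(4k)^{s+1}q$.

\medskip\noindent\emph{Step III: the size of $H'$.} Consider the solutions of $x-p=x'-p'$ with $x,x'\in H'$ and $p,p'\in P_0$. Each has $x'\in x+P_0$ or $x\in x'+P_0$. Since $H'\subset A_0$ this leaves at most $2L\mu_0(A_0)$ pairs $(x,x')$, and each pair occurs in at most $L$ solutions. On the other hand $H'-P_0\subset V$, so the Cauchy--Schwarz inequality gives
\[
(|H'|L)^2\leq|V|\cdot2L^2\mu_0(A_0).
\]
Thus
\[
|H'|^2\leq(4k)^{s+2}nq\leq2(4k)^{-2}k^{-2a}n^2\leq\tfrac1{16}|H|^2.
\]
We also have $2kq\leq4kn/L\leq\frac14|H|$. Inserting both bounds in (\ref{eq.H}) shows that $|X_{s+1}|\geq|H|/4k\geq k^{-a-3}n$, as required.
\end{proof}

\section{Sums of dilates}\label{sec.struct}

In this section we prove Lemma \ref{lem.struct}, using two standard results for which see \cite[\S2.5 and \S6.5]{TV}.

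\begin{theorem}[Balog--Szemer\'edi--Gowers]\label{thm.bsg}
Suppose that $K\geq2$ and the equation $b_1+b_2=b_3+b_4$ has at least $|B|^3/K$ solutions in $B$. Then there is $H\subset B$ with $|H|\geq K^{-O(1)}|B|$ and $|H+H|\leq K^{O(1)}|H|$.
\end{theorem}

\begin{theorem}[Pl\"unnecke--Ruzsa]\label{thm.pr}
Suppose that $|H+H|\leq K|H|$. Then $|lH-mH|\leq K^{l+m}|H|$ for all $l,m\in\N$.
\end{theorem}

This use of Theorem \ref{thm.bsg} goes back to \cite{SSV}. The rest of the proof is Ruzsa's covering argument, iterated as in Bukh's proof of \cite[Theorem 3]{Buk}.

\begin{proof}[Proof of Lemma \ref{lem.struct}]
Lemma \ref{lem.dom} with $q=\lfloor|B|/2k\rfloor\geq|B|/4k$ shows that at least $|B|^2/8k$ pairs in $B^2$ have their sum in $Y$. By the Cauchy--Schwarz inequality, $b_1+b_2=b_3+b_4$ has at least $|B|^3/128k^2$ solutions in $B$. Theorems \ref{thm.bsg} and \ref{thm.pr} then give $H\subset B$ with $|H|\geq k^{-O(1)}|B|$ and $|9H-8H|\leq k^{O(1)}|H|$.

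Put $G:=H-H$, and let $T\subset8G$ be maximal such that the sets $t+H$, for $t\in T$, are disjoint. They lie in $9H-8H$, so $|T|\leq k^{O(1)}$, and maximality gives $8G\subset T+G$. We claim that $6R_D\subset T_D+G$ for some set $T_D$ of size at most $|T|^D$. For $D=1$ we can take $T$, and the inductive step is
\[
6R_{D+1}=6G+2\cdot(6R_D)\subset8G+2\cdot T_D\subset(T+2\cdot T_D)+G.
\]
Hence $|6R_D|\leq|T|^D|G|\leq k^{O(D)}|H|$.
\end{proof}

\section{Almost-periodicity}\label{sec.ap}

It remains to prove Lemma \ref{lem.thick}. We use Hoeffding's inequality \cite{Hoe}: the average of $m$ independent $\{0,1\}$-valued random variables differs from its expectation by more than $\delta$ with probability at most $2e^{-2\delta^2m}$. The next lemma and its proof are a variant of the argument of Croot and Sisask \cite[\S3]{CS}.

\begin{lemma}\label{lem.cs}
Suppose that $W,T,Y\subset\Z$; $W$ and $T$ are non-empty with $|W+T|\leq Q|W|$; and $\gamma>0$ and $m\in\N$ are parameters. Put $F(z):=|(z+W)\cap Y|/|W|$. Then there is $T'\subset T$ with $|T'|\geq\frac12Q^{-m}|T|$ such that for every $d\in T'-T'$ we have
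\[
|\{z\in\Z:|F(z-d)-F(z)|>\gamma\}|\leq8e^{-\gamma^2m/2}|Y-W|.
\]
\end{lemma}

\begin{proof}
For $w\in\Z^m$ put $F_w(z):=\frac1m\sum_{i=1}^m1_Y(z+w_i)$. If $w$ is uniform on $W^m$ then $F_w(z)$ has expectation $F(z)$. The event $|F_w(z)-F(z)|>\gamma/2$ thus has probability at most $2e^{-\gamma^2m/2}$, and it is impossible unless $z\in Y-W$. Call $w\in W^m$ \emph{good} if this event occurs for at most $4e^{-\gamma^2m/2}|Y-W|$ integers $z$. By Markov's inequality at least half of $W^m$ is good.

For good $w$ and $t\in T$ the vector $w+(t,\dots,t)$ lies in $(W+T)^m$. Some vector $v$ therefore arises from at least $\frac12Q^{-m}|T|$ such pairs $(w,t)$. These pairs have distinct values of $t$, which we take to form $T'$. For each of the pairs we have $F_v(z)=F_w(z+t)$, and so $|F_v(z)-F(z+t)|\leq\gamma/2$ for all but at most $4e^{-\gamma^2m/2}|Y-W|$ integers $z$. Apply this to two elements of $T'$ with difference $d$, use the triangle inequality, and translate $z$.
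\end{proof}

To get a progression of exponential length we arrange for $u,2u,4u,\dots$ all to be almost-periods, and then use binary expansion. This device is also taken from Croot and Sisask \cite[Lemma 5.1]{CS}.

\begin{proof}[Proof of Lemma \ref{lem.thick}]
We may assume that $Y\subset B+B$. Take $W$ from Lemma \ref{lem.dom}. If $W=B$ then $|B|\leq kq$, and we can take $V=\emptyset$ and $U'=U$. Otherwise $q\leq|W|\leq kq$. The function $F(z):=|(z+W)\cap Y|/|W|$ is then at least $1/k$ on $B\setminus W$, and $\sum_zF(z)=|Y|$. In particular
\[
V:=\left\{z\in\Z:F(z)\geq\tfrac1{2k}\right\}
\]
has size at most $2k|Y|$.

Put $\gamma:=(2kD)^{-1}$ and $m:=\lceil12\gamma^{-2}\log Q\rceil$, so that $e^{-\gamma^2m/2}\leq Q^{-6}$. By hypothesis $|Y-W|\leq Qq$, and $|W+2^i\cdot U|\leq Q|W|$ for $0\leq i<D$. Let $U_0:=U$. For $i=0,\dots,D-1$ in turn, apply Lemma \ref{lem.cs} with $T=2^i\cdot U_i$, and write the resulting set $T'$ as $2^i\cdot U_{i+1}$. Then $U':=U_D$ has size at least $(2Q^m)^{-D}|U|$, which is the bound claimed.

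Fix $u\in U'-U'$ and put $P:=\{lu:0\leq l<2^D\}$. Let $E$ be the set of integers $z$ such that $|F(z-2^iu)-F(z)|>\gamma$ for some $0\leq i<D$. Since $Q\geq2^D$ we have
\[
|E+P|\leq2^D\cdot D\cdot8Q^{-6}\cdot Qq\leq q.
\]
Thus all but at most $kq+q\leq2kq$ elements $z\in B$ lie outside $W\cup(E+P)$. For such a $z$ we have $F(z)\geq1/k$, and $z-P$ is disjoint from $E$. By binary expansion, any point of $z-P$ can be reached from $z$ in at most $D$ steps of the form $-2^iu$ with $0\leq i<D$, without leaving $z-P$. Each step changes $F$ by at most $\gamma$, so $F\geq\frac1k-D\gamma=\frac1{2k}$ throughout $z-P$. In other words $z-P\subset V$.
\end{proof}

\end{document}
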